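\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}

\newcommand{\BC}{\mathbb{C}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Ft}{\mathfrak{t}}
\newcommand{\se}{\mathsf{e}}
\newcommand{\sff}{\mathsf{f}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sv}{\mathsf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\DR}{\mathsf{DR}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\GW}{\mathsf{GW}}
\newcommand{\vir}{\mathrm{vir}}
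\newcommand{\red}{\mathrm{red}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\RH}{R\mathcal{H}om_\pi}

\begin{document}

\title{A short route from GW/PT to the multiple cover formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oberdieck and Pandharipande have shown that the GW/PT correspondence for the reduced theory of $(S\times\p^1,S_0\cup S_\infty)$ implies the multiple cover formula for all descendent invariants of a $K3$ or abelian surface $S$. We give a shorter proof. On the stable pairs side, an auxiliary ample curve exhibits the relevant torus fixed loci as zero loci over spaces of ordinary stable pairs on $S$. This removes the need for wallcrossing and for perverse Quot schemes. On the Gromov-Witten side, localization is replaced by the fact that double ramification cycles generate all tautological classes under pushforward.
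\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $S$ be a complex projective $K3$ or abelian surface, and let $\beta\in H_2(S,\BZ)\cong H^2(S,\BZ)$ be a nonzero effective class. The space of stable maps $\Mbar_{g,\ell}(S,\beta)$ has a reduced virtual class of dimension $g+\ell$. For classes $\gamma_i\in H^{2\deg\gamma_i}(S,\BQ)$ and integers $c_i\geq0$, set
\[
\big\langle\tau_{c_1}(\gamma_1)\cdots\tau_{c_\ell}(\gamma_\ell)\,\Theta\big\rangle^S_{g,\beta}
=\int_{[\Mbar_{g,\ell}(S,\beta)]^{\red}}\prod_{i=1}^\ell\ev_i^*(\gamma_i)\psi_i^{c_i}\cdot\epsilon^*\Theta\,.
\]
Here $\epsilon$ is the forgetful map to $\Mbar_{g,\ell}$ and $\Theta$ is a tautological class. If $2g-2+\ell\leq0$, we take $\Theta=1$.

The study of these invariants began with Bryan and Leung \cite{BL}, and for primitive $\beta$ they can be computed by the algorithms of \cite{MPT,BOPY}. The following conjecture, from \cite{OP16} for $K3$ surfaces and \cite{ObNL} for abelian surfaces, reduces all classes to primitive ones. By an \emph{isometry} $H^*(S,\BQ)\to H^*(S',\BQ)$ we mean an isomorphism of graded algebras which preserves the point class.

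\begin{conj}[Multiple cover formula]\label{conj:mcf}
For each $k|\beta$, let $S_k$ be a surface of the same type as $S$, and let $\varphi_k:H^*(S,\BQ)\to H^*(S_k,\BQ)$ be an isometry for which $\beta_k=\varphi_k(\beta/k)$ is primitive and effective. Then
\begin{equation}\label{mcf}
\Big\langle\prod_i\tau_{c_i}(\gamma_i)\,\Theta\Big\rangle^S_{g,\beta}
=\sum_{k|\beta}k^{2g-3+\sum_i\deg\gamma_i}
\Big\langle\prod_i\tau_{c_i}(\varphi_k\gamma_i)\,\Theta\Big\rangle^{S_k}_{g,\beta_k}\,,
\end{equation}
where the $k$-th term is omitted if there is no such $\varphi_k$.
\end{conj}

For $K3$ surfaces, the formula is known in genus $0$ \cite{KMPS}, for $\lambda_g$ integrals \cite{PTKKV}, and in divisibility two \cite{BB}. For abelian surfaces, Blomme and Carocci \cite{BC} have proven it unconditionally, using logarithmic degenerations and a correlated double ramification formula. The result which covers both types of surface and all insertions is due to Oberdieck and Pandharipande \cite[Theorem 2]{OP}.

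\begin{thm}\label{main}
Suppose that the reduced theory of $(S\times\p^1,S_0\cup S_\infty)$ satisfies the GW/PT correspondence with primary insertions. Then Conjecture \ref{conj:mcf} is true for $S$.
\end{thm}

The correspondence is recalled in Section \ref{sec:gwpt}. As in \cite{OP}, it is assumed for the deformation class of $S$, since it is applied both to $(S,\beta)$ and to the primitive pairs $(S_k,\beta_k)$. For primitive classes on $K3$ surfaces it is a theorem \cite{ObM}.

We give a new proof of Theorem \ref{main}. We keep the strategy of \cite{OP}, which goes back to \cite{PTKKV,ObQ}: the formula is first proven for stable pairs, by localizing on $(S\times\p^1,S_\infty)$ and discarding fixed loci with a second cosection. Three parts of the argument become much shorter.
\begin{enumerate}
\item[(i)] The surviving fixed loci parameterize maps $I_z\to G$ to pure $1$-dimensional sheaves on $S$. In \cite{OP}, their integrals are transferred to nested Hilbert schemes by a master space wallcrossing and then evaluated by degeneracy locus formulas. We instead restrict the map to $\CO_S(-C)\subset I_z$, for a curve $C$ with no component in common with $G$. The result is an ordinary stable pair on $S$, and the original map is recovered from the vanishing of a section of a vector bundle (Section \ref{sec:surface}).
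\item[(ii)] The extra cosections are traces on the weight spaces of a fixed pair. They can be defined and compared directly, without a perverse heart or moduli spaces of flags. The invariants of $(S\times\p^1,S_0\cup S_\infty)$ are then read off from one vanishing integral, and no degeneration formula has to be inverted (Section \ref{sec:pt}).
\item[(iii)] The correspondence shows that \eqref{mcf} holds when $\Theta$ is a double ramification cycle and all $c_i=0$. Such cycles generate the tautological classes under pushforward (Section \ref{sec:cycle}). This replaces the Gromov-Witten localization, the rubber calculus, and the induction on vertex terms in \cite{OP}.
\end{enumerate}

The device in (i) is modeled on the auxiliary ample divisor of Kool and Thomas \cite{KT1,KT2}. The generation statement in (iii) is a version, for the compactified moduli space, of an argument of Ionel \cite{Ionel} and Buryak, Shadrin, and Zvonkine \cite{BSZ}. The compatibility of \eqref{mcf} with the boundary of $\Mbar_{g,\ell}$ was observed in \cite{BB,OP}. No result of \cite{OP} or \cite{ObQ} is used below. The DT/PT correspondence, which \cite{OP} obtains from the wallcrossing, is neither needed nor reproven.

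\section{Multiple cover formulas}

\subsection{Standard surfaces}\label{sec:models}
We use two well-known consequences of deformation theory.
\begin{enumerate}
\item[(a)] Up to deformation, $(S,\beta)$ is determined by the type of $S$ and by the square and divisibility of $\beta$; see \cite{Huy,BOPY}.
\item[(b)] An isometry which takes a primitive effective class to a primitive effective class identifies their invariants; see \cite[Corollary 3]{Bue}, the appendix on abelian surfaces in \cite{ObNL}, and \cite[Section 1.1]{BC}.
\end{enumerate}
Property (b) follows from (a), since the monodromy group of $(S,\beta)$ is Zariski dense in the group of isometries fixing $\beta$.\footnote{For $K3$ surfaces, a Picard-Lefschetz reflection supplies an element of determinant $-1$.} It says that the right side of \eqref{mcf} is independent of the choices. We may therefore work on one surface of each type.

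In the $K3$ case, let $S$ be an elliptic surface of Picard rank $2$ with section $\mathsf s$ and fiber $\sff$, and put $\se=\mathsf s+\sff$. In the abelian case, let $S=E_1\times E_2$, with $\se=dx_1\wedge dy_1$ and $\sff=dx_2\wedge dy_2$ the two fiber classes. In both cases $\se^2=\sff^2=0$ and $\se\cdot\sff=1$. For $r\geq1$, there is an isometry $\phi_r$ of $H^*(S,\BQ)$ with
\[
\phi_r(\se)=\se/r\,,\qquad\phi_r(\sff)=r\sff\,.
\]
On the $K3$ surface it fixes $\langle\se,\sff\rangle^\perp$. On $E_1\times E_2$ it scales $dx_1,dy_1,dx_2,dy_2$ by $1,1/r,1,r$. The classes $h=\se+2\sff$ and $\phi_r(h)$ are both ample.

By (a), we may take $\beta=r(\se+j\sff)$, with $j\geq0$ in the abelian case. On the $K3$ surface, $\se+j\sff$ is effective only for $j\geq-1$. So a primitive class of square less than $-2$ has vanishing invariants, as do its multiples, and \eqref{mcf} is trivial for $j<-1$. From now on $S$ is one of these two surfaces, $j\geq-1$, and
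\[
S_k=S\,,\qquad\varphi_k=\phi_{r/k}\,,\qquad\beta_k=\se+j(r/k)^2\,\sff\,.
\]
The class $\beta_k$ is effective exactly when $(\beta/k)^2\geq-2$. Terms indexed by other $k$ are read as zero.

\subsection{Reduced classes}
We use the standard formalism of reduced classes \cite{KL,MPT}, including virtual localization \cite{GP,GV} and the following \emph{splitting rule}. The ordinary virtual class of a space of maps or pairs vanishes if the curve class on $S$ is nonzero. On a boundary or torus fixed locus which is a fiber product of two such spaces, the reduced class is the product of the reduced class of a factor with nonzero curve class on $S$ and the ordinary class of the other factor.

We write $c_F$ for Fulton's canonical class and $\{\cdot\}_d$ for the part of dimension $d$.

\begin{lemma}[\cite{Sie,KL}]\label{lem:siebert}
Let $M$ be a projective scheme with a perfect obstruction theory, whose virtual tangent bundle $T\in K^0(M)$ has rank $v$. Then $[M]^{\vir}=\{c(-T)\cap c_F(M)\}_v$. Suppose the obstruction sheaf surjects onto $\CO_M^{\oplus s}$. If $s\geq1$, then $[M]^{\vir}=0$, and every surjective cosection defines the same reduced class
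\[
[M]^{\red}=\{c(-T)\cap c_F(M)\}_{v+1}\,.
\]
If $s\geq2$, then $[M]^{\red}=0$.
\end{lemma}

\begin{proof}
Write $T=E_0-E_1$ for a global resolution, with Behrend-Fantechi cone $\mathfrak C\subset E_1$. By \cite{Sie},
\[
c(-T)\cap c_F(M)=c(E_1)\cap s(\mathfrak C)\,.
\]
By \cite{KL}, the cycle $[\mathfrak C]$ lies in the subbundle $E'=\ker(E_1\to\CO_M^{\oplus s})$, and $c(E')=c(E_1)$. The class $c(E')\cap s(\mathfrak C)$ vanishes in dimensions below $\dim\mathfrak C-\rk E'=v+s$, and in that dimension it equals $0^!_{E'}[\mathfrak C]$; see \cite[Sections 4.1 and 6.1]{Ful}.
\end{proof}

\subsection{Hilbert schemes of points}\label{sec:hilb}
Let $\pi$ denote the projection along $S$. For a $K$-theory class $E$ on $M\times S$, put
\[
\ch_a(\gamma)[E]=\pi_*(\ch_a(E)\,\gamma)\in H^*(M)\,.
\]
This defines $\sP[E]$ for every polynomial $\sP$ in the symbols $\ch_a(\gamma)$, which have degree $a+\deg\gamma-2$. An isometry $\phi$ acts on these polynomials through the classes $\gamma$.

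Let $Z\subset S^{[n]}\times S$ be the universal subscheme. A partition $\lambda$ of $n$ with $\ell(\lambda)$ parts, weighted by classes $\gamma_i$, defines the Nakajima class
\[
\lambda=\prod_i\lambda_i^{-1}\mathfrak q_{\lambda_i}(\gamma_i)\,v_\varnothing\in H^*(S^{[n]})\,,\qquad\deg\lambda=n-\ell(\lambda)+\sum_i\deg\gamma_i\,.
\]
Acting on the weights, $\phi$ induces a linear automorphism of $H^*(S^{[n]})$. We need two theorems of Li, Qin, and Wang.
\begin{enumerate}
\item[(H1)] The classes $\sP[\CO_Z]$ span $H^*(S^{[n]},\BQ)$; see \cite{LQW1}.
\item[(H2)] When $K_S=0$, multiplication by $\ch_a(\gamma)[\CO_Z]$ is given by a universal expression in the Nakajima operators applied to diagonal pushforwards of $\gamma$ and $c_2(S)\gamma$; see \cite{LQW2}.
\end{enumerate}
An isometry preserves diagonals and $c_2(S)$. Hence $\phi$ is a ring automorphism of $H^*(S^{[n]})$ which preserves integrals and satisfies $\phi(\sP[\CO_Z])=(\phi\sP)[\CO_Z]$. In particular, $\phi\otimes\phi$ fixes $\ch(\CO_Z)$.

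\section{Pairs on surfaces}\label{sec:surface}

\subsection{Overview}
Fix $n\geq1$. For an effective class $\beta$ and $m\in\BZ$, let $Q_{\beta,m}$ be the moduli space of maps
\[
I_z\to G\,,\qquad z\in S^{[n]}\,,
\]
with $0$-dimensional cokernel, where $G$ is pure of dimension $1$, $c_1(G)=\beta$, and $\chi(G)=m$. It is a projective scheme by Lemma \ref{lem:two}, whose proof does not depend on this section. Universal sheaves are denoted by the same letters as their fibers. Define
\[
\CV=\RH(I_Z-G,G)\in K^0(Q_{\beta,m})\,,\qquad\rk\CV=\beta^2+m\,,
\]
and
\begin{equation}\label{Qred}
[Q_{\beta,m}]^{\red}=\big\{c(-T_{S^{[n]}}-\CV)\cap c_F(Q_{\beta,m})\big\}_{2n+\rk\CV+1}\,.
\end{equation}

\begin{prop}[Universality]\label{prop:univ}
Let $\phi$ be one of the isometries $\phi_r$, and suppose $\beta$ and $\phi\beta$ are both integral and effective. For all polynomials $\sP,\sP'$,
\[
\int_{[Q_{\beta,m}]^{\red}}\sP[\CO_Z]\,\sP'[G]=\int_{[Q_{\phi\beta,m}]^{\red}}(\phi\sP)[\CO_Z]\,(\phi\sP')[G]\,.
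\]
For any effective $\beta$ with $\beta^2<-2$, the left side is zero.
\end{prop}

\subsection{The auxiliary curve}
Let $L=\CO_S(Nh)$, with $N$ large and divisible. A general subspace $W\subset H^0(S,L)$ of dimension $3n$ has the following properties:
\begin{enumerate}
\item[$\bullet$] $W\to H^0(L|_z)$ is surjective for every $z\in S^{[n]}$;
\item[$\bullet$] no curve in $|W|$ shares a component with a curve of class $\beta$.
\end{enumerate}
For the first, the rank $n$ bundle $L^{[n]}$ is generated by $H^0(S,L)$, and $3n$ general sections fail to generate it only in codimension $2n+1$. For the second, the components of curves of class $\beta$ form a bounded family, while the number of conditions that an integral curve imposes on $|L|$ grows at least linearly in $N$, uniformly in the curve. So the members of $|L|$ to be avoided have codimension greater than $3n$.

The incidence variety
\[
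B=\{(z,C)\in S^{[n]}\times|W|\ :\ z\subset C\}
\]
is the $\p^{2n-1}$-bundle of lines in $\ker(W\otimes\CO\to L^{[n]})$. With $\eta=c_1(\CO_B(1))$, the projection $q:B\to S^{[n]}$ satisfies
\begin{equation}\label{pushB}
q_*(\eta^i)=c_{i-2n+1}(L^{[n]})\,.
\end{equation}

\subsection{Ordinary stable pairs}
Let $Y$ be the space of stable pairs $\CO_S\to G'$ with $c_1(G')=\beta$ and $\chi(G')=m+L\cdot\beta$. By \cite[Proposition B.8]{PT3} and \cite[Appendix A]{KT1}, $Y$ is isomorphic to the scheme of pairs $z'\subset D$, where $D$ is a curve of class $\beta$ and $z'$ has length
\[
n'=m+L\cdot\beta+\beta^2/2\,.
\]
Under the isomorphism, $G'=\Cone(J^\vee\to\CO)$, where $J=I_{z'}(D)$ with its canonical section and $J^\vee$ is the derived dual. If $n'<0$, then $Y$ and $Q_{\beta,m}$ are empty, so assume $n'\geq0$.

Let $\CL$ be the Poincar\'e bundle on $\Pic_\beta\times S$, normalized at a point of $S$. Line bundles of class $\beta$ have no $H^2$. Hence, on $S^{[n']}\times\Pic_\beta$,
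\[
K=R\pi_*(I_{Z'}\otimes\CL)\cong[K_0\to K_1]
\]
is a $2$-term complex of vector bundles. The scheme $Y$ parameterizes lines in the kernel, so it is the zero locus of $\CO(-1)\to K_1$ in $\p(K_0)$, and $J=I_{Z'}\otimes\CL\otimes\CO_Y(1)$.

We give $Y$ the structure of the derived zero locus, over which the section $\CO\to J$ is still defined. This endows $Y$ with a virtual class. With $\zeta=c_1(\CO_Y(1))$, the projection $q':Y\to S^{[n']}\times\Pic_\beta$ satisfies
\begin{equation}\label{pushY}
q'_*(\zeta^i\cap[Y]^{\vir})=q'_*\big(\zeta^i\,e(K_1(1))\cap[\p(K_0)]\big)=c_{i+1-\rk K}(-K)\,.
\end{equation}
Since $\RH(J,J)=2\CO-T_{\Pic_\beta}-T_{S^{[n']}}$, the virtual tangent bundle is
\begin{equation}\label{TY}
T_Y=T_{S^{[n']}}+T_{\Pic_\beta}+R\pi_*J-\CO=\RH(\CO-G',G')+\CO\,.
\end{equation}

\subsection{The zero locus}
On $B\times Y\times S$, put $G=G'(-C)$, where $\CO(C)=L\otimes\CO_B(1)$. Consider the exact sequence
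\begin{equation}\label{ses}
0\to\CO(-C)\to I_Z\to I_{Z/C}\to0\,.
\end{equation}

\begin{lemma}\label{lem:zero}
The complex $U=\RH(I_{Z/C},G)[1]$ is a vector bundle on $B\times Y$, and
\begin{equation}\label{key}
\int_{[Q_{\beta,m}]^{\red}}\sP[\CO_Z]\,\sP'[G]=\int_{[B]\times[Y]^{\vir}}\eta^{2n-1}\,e(U)\,\sP[\CO_Z]\,\sP'[G]\,.
\end{equation}
\end{lemma}

\begin{proof}
At a closed point, $I_{z/C}$ and $G$ are pure $1$-dimensional sheaves whose supports meet in a finite set. There are thus no nonzero maps between them in either direction. By Serre duality, only $\Ext^1(I_{z/C},G)$ is nonzero, so $U$ is a vector bundle.

The composition $I_{Z/C}[-1]\to\CO(-C)\to G$ is a section of $U$. By \eqref{ses}, after any base change to a scheme, this section vanishes if and only if $\CO(-C)\to G$ extends to $I_Z$, and the extension is then unique. Moreover, a map $I_z\to G$ has $0$-dimensional cokernel if and only if its restriction to $\CO(-C)$ does. The zero scheme is therefore
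\[
\widetilde Q=Q_{\beta,m}\times_{S^{[n]}}B\,.
\]
As a derived zero locus, $\widetilde Q$ has a perfect obstruction theory whose virtual class pushes forward to $e(U)\cap([B]\times[Y]^{\vir})$; see \cite{STV,KKP}. By \eqref{TY} and \eqref{ses}, its virtual tangent bundle is
\[
T_B+\RH(\CO(-C)-G,G)+\CO+\RH(I_Z-\CO(-C),G)=T_B+\CV+\CO\,.
\]
For the projective bundle $q:\widetilde Q\to Q_{\beta,m}$, we have $c_F(\widetilde Q)=c(T_q)\cap q^*c_F(Q_{\beta,m})$. Lemma \ref{lem:siebert} and \eqref{Qred} now give $[\widetilde Q]^{\vir}=q^*[Q_{\beta,m}]^{\red}$. Capping with $\eta^{2n-1}$ proves \eqref{key}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:univ}}
Since $\phi(h)$ is ample, we can choose $N$ so that the construction applies both to $(\beta,L)$ and to $(\phi\beta,L')$, where $c_1(L')=\phi(c_1(L))$. The integers $n'$, $\rk K$, and $\rk U=L\cdot\beta$ are the same in both cases.

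Expand the integrand on the right of \eqref{key} by Grothendieck-Riemann-Roch, and push forward using \eqref{pushB} and \eqref{pushY}. The result is an integral over $S^{[n]}\times S^{[n']}\times\Pic_\beta$. Its integrand is built from
\[
\ch(\CO_Z)\,,\quad\ch(\CO_{Z'})\,,\quad c_1(\CL)\,,\quad c_1(L)\,,\quad c_2(S)\,,
\]
and the insertions of $\sP,\sP'$, by taking products and integrating over $S$. The recipe is the same in both cases.

We have $H^*(\Pic_\beta)=\wedge^*H^1(S)^\vee$ and $c_1(\CL)=\beta+\sum_ie_i\otimes e_i^\vee$ for a basis $e_i$ of $H^1(S)$. Let $\phi$ act on $H^1(S)^\vee$ contragrediently. This action has determinant $1$, so it preserves integrals. Together with Section \ref{sec:hilb}, we obtain a ring isomorphism
\[
H^*(S^{[n]}\times S^{[n']}\times\Pic_\beta\times S)\to H^*(S^{[n]}\times S^{[n']}\times\Pic_{\phi\beta}\times S)\,.
\]
It preserves integration over each factor and takes every listed class to its counterpart. The two integrals are therefore equal.

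If $\beta^2<-2$, then $S$ is a $K3$ surface, $\chi=\chi(\CL)\leq0$, and $K=\chi\CO-\CL^{[n']}$. The right side of \eqref{pushY} is $c_{n'+i+1-\chi}(\CL^{[n']})$, which vanishes since $\CL^{[n']}$ has rank $n'$. \qed

\section{The multiple cover formula for PT invariants}\label{sec:pt}

\subsection{Definition}
Let $X=S\times\p^1$. We consider relative stable pairs $I=[\CO\to F]$ of degree $n\geq1$ over $\p^1$. Their remaining discrete data is $\Gamma=(\beta,m)$, where $\beta$ is the curve class on $S$ and $m=\ch_3(F)=\chi(F)-n$. There are three moduli spaces:
\begin{enumerate}
\item[$\bullet$] the \emph{cap} $(X,S_\infty)$, of virtual dimension $2n$;
\item[$\bullet$] the \emph{tube} $(X,S_0\cup S_\infty)$, of virtual dimension $2n$;
\item[$\bullet$] the \emph{rubber} space $R_\Gamma$, for $\Gamma\neq0$, of virtual dimension $2n-1$.
\end{enumerate}
Each relative divisor gives an evaluation map to $S^{[n]}$. For $\beta\neq0$, the reduced classes have dimension one more.

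Let $\BF$ be the universal sheaf. For $\xi\in H^*(X)$, the primary insertion $\ch_2(\xi)$ is the pushforward of $\ch_2(\BF)\,\xi$ from the universal target. For $\mu,\lambda\in H^*(S^{[n]})$, set
\[
Z^{\PT}_\beta(\mu,\lambda\,|\,\xi_1,\dots,\xi_s)=\sum_m(-p)^m\int_{[\mathrm{tube}_{\beta,m}]^{\red}}\ev_0^*\mu\cdot\ev_\infty^*\lambda\cdot\prod_i\ch_2(\xi_i)\,.
\]
Let $\omega\in H^2(\p^1)$ be the point class.

\begin{thm}\label{thm:pt}
Let $\beta,\beta_k,\varphi_k$ be as in Section \ref{sec:models}. If $D\in H^2(S)$ and $\deg\mu+\deg\lambda=2n$, then
\[
Z^{\PT}_\beta(\mu,\lambda\,|\,\omega D)(p)=\sum_{k|\beta}Z^{\PT}_{\beta_k}(\varphi_k\mu,\varphi_k\lambda\,|\,\omega\varphi_kD)(p^k)\,.
\]
\end{thm}

\subsection{Fixed pairs}
Let $\BC^*$ act on $\p^1$ with tangent representation $\Ft$ at $0$, and put $t=c_1(\Ft)$. Let $M_\Gamma$ be the locus of fixed pairs on the cap which live on $X$ itself, without expansion. It is proper, and it is open in the fixed locus of the absolute moduli space, so it is projective.

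Away from $S_0$, a pair $I\in M_\Gamma$ is the pullback of $I_z$ for some $z\in S^{[n]}$. On $X_0=S\times\operatorname{Spec}\BC[x]$, it is a complex of graded $\CO_S[x]$-modules:
\[
F=\bigoplus_iF_i\,\Ft^{-i}\,,\qquad I=\bigoplus_iI_i\,\Ft^{-i}\,,\qquad
I_i=\begin{cases}[\CO_S\to F_i]&i\geq0,\\ F_i[-1]&i<0.\end{cases}
\]
We have $I_i=0$ for $i\ll0$ and $I_i=I_z$ for $i\gg0$. Each $h^1(I_i)$ is $0$-dimensional. Call $i$ a \emph{jump} if
\[
A_i=\Cone(x:I_{i-1}\to I_i)\neq0\,.
\]

The $A_i$ are the weight spaces of the derived restriction $A=I|_{S_0}$. This complex lies in degrees $0$ and $1$, and there is an exact sequence
\[
0\to\ker(x:F\to F)\to h^0(A)\to\CO_S\to F/xF\to h^1(A)\to0\,.
\]
So $h^1(A)$ is $0$-dimensional and, since $F$ is pure, $h^0(A)$ has no $0$-dimensional subsheaf. Two facts follow. First, $A_i=0$ if and only if $\ch(A_i)=0$, so the set of jumps is locally constant on $M_\Gamma$. Second,
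\[
\Hom(I_j,A_i[-1])=\Hom(h^1(I_j),h^0(A_i))=0\,,
\]
and therefore
\begin{equation}\label{mono}
x:\Hom(I_j,I_{i-1})\to\Hom(I_j,I_i)\quad\text{is injective for all }i,j\,.
\end{equation}

Since $A_0$ has rank $1$, the index $0$ is always a jump. It is the only jump exactly when $I$ is pulled back from $S$, which happens exactly when $\Gamma=0$. The locus $M_0$ is $S^{[n]}$, with no obstructions and no normal directions.

\subsection{Cosections}

\begin{lemma}\label{lem:cosection}
On a component of $M_\Gamma$ with $s+1$ jumps, the fixed obstruction sheaf surjects onto $\CO^{\oplus s}$.
\end{lemma}

\begin{proof}
Passing to the $i$-th weight space and taking the trace defines
\[
\sigma_i:\Ext^2_X(I,I)^{\BC^*}\to\Ext^2_S(I_i,I_i)\to H^2(\CO_S)=\BC\,.
\]
The construction works in families. Let $b$ be the largest jump, so $I_b=I_z$. The trace on $X$ can be computed on a general fiber of $X\to\p^1$, so it equals $\sigma_b$. The fixed obstruction space is the traceless part $\ker\sigma_b$. It thus suffices to show that, at each closed point, the $\sigma_i$ indexed by the jumps are linearly independent.

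Restriction to $X_0$ does not change the invariant $\Ext$ groups, because the local cohomology along $S_\infty$ is a shift of $R\Hom_S(I_z,I_z)\otimes x\BC[x]$, which has no invariants. On $X_0$, the standard resolution of a graded module gives a triangle
\[
\bigoplus_{i<b}I_i[x]\,\Ft^{-i-1}\to\bigoplus_{i\leq b}I_i[x]\,\Ft^{-i}\to I\,.
\]
Applying $\Hom(-,I)^{\BC^*}$, we obtain an exact sequence
\[
\Ext^2_X(I,I)^{\BC^*}\to\bigoplus_{i\leq b}\Ext^2_S(I_i,I_i)\xrightarrow{\ \partial\ }\bigoplus_{i<b}\Ext^2_S(I_i,I_{i+1})\,,\qquad\partial(\xi)_i=x\xi_i-\xi_{i+1}x\,.
\]

Suppose $\sum_{i\leq b}a_i\sigma_i=0$, where $a_i=0$ unless $i$ is a jump. The corresponding functional on the middle term factors through $\partial$. By Serre duality on $S$, there are maps $f_i:I_{i+1}\to I_i$, with $f_b=0$, such that
\[
a_i\,\mathrm{id}_{I_i}=f_ix-xf_{i-1}\qquad(i\leq b)\,.
\]
Assume $f_i=0$, so that $xf_{i-1}=-a_i$. Then $x(f_{i-1}x+a_i)=0$, and \eqref{mono} gives $f_{i-1}x=-a_i$. If $a_i\neq0$, the map $x:I_{i-1}\to I_i$ is invertible, although $i$ is a jump. Hence $a_i=0$, and then $f_{i-1}=0$ by \eqref{mono}. By descending induction, all the $a_i$ vanish.
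\end{proof}

By Lemma \ref{lem:siebert}, $[M_\Gamma]^{\vir}=0$ for $\Gamma\neq0$, and only components with two jumps contribute to $[M_\Gamma]^{\red}$.

\subsection{Pairs with two jumps}

\begin{lemma}\label{lem:two}
For $\beta\neq0$, the union of the components of $M_{\beta,m}$ with two jumps is isomorphic to $\bigsqcup_{k|(\beta,m)}Q_{\beta/k,m/k}$. On the $k$-th piece, we have in equivariant $K$-theory
\[
\BF|_{S_0}=\CO_Z+(1-\Ft^{-k})\,G\,,\qquad
T^{\vir}=T_{S^{[n]}}+\CV\sum_{i=0}^{k-1}\Ft^{-i}-\CV^\vee\sum_{i=1}^k\Ft^i\,.
\]
\end{lemma}

\begin{proof}
Let the jumps be $0$ and $k$. If $k<0$, then all $F_i$ are $0$-dimensional and $\beta=0$. So $k>0$, and
\[
F_i=0\ \ (i<0)\,,\qquad F_0\cong\dots\cong F_{k-1}\,,\qquad F_i=\CO_z\ \ (i\geq k)\,.
\]
The pair is determined by the factorization $\CO_S\to F_0\to\CO_z$ of the canonical surjection. Put $G=\ker(F_0\to\CO_z)$. The factorization induces a map $I_z\to G$, from which it is recovered by pushout along $I_z\subset\CO_S$. With $\CO_k=\BC[x]/(x^k)$, there is an exact sequence
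\[
0\to G\boxtimes\CO_k\to F\to\CO_z\boxtimes\CO_{\p^1}\to0\,.
\]
So $F$ is pure if and only if $G$ is, the cokernel of the pair consists of $k$ copies of the cokernel of $I_z\to G$, and $(\beta,m)=k\,(c_1(G),\chi(G))$. The weight spaces of a flat family are flat, so both constructions work over any base. This proves the isomorphism and the formula for $\BF|_{S_0}$.

In $K$-theory, $I=I_Z-G\boxtimes\CO_k$, and $T^{\vir}=R\Gamma(\CO_X)-R\Hom_X(I,I)$. On $\p^1$,
\[
\chi(\CO,\CO_k)=\sum_{i=0}^{k-1}\Ft^{-i}\,,\qquad\chi(\CO_k,\CO)=-\sum_{i=1}^k\Ft^i\,,\qquad\chi(\CO_k,\CO_k)=\chi(\CO,\CO_k)+\chi(\CO_k,\CO)\,.
\]
The formula for $T^{\vir}$ follows, since $\RH(G,I_Z-G)=\CV^\vee$ by Serre duality.
\end{proof}

The fixed part of $T^{\vir}$ is $T_{S^{[n]}}+\CV$ for every $k$. By Lemma \ref{lem:siebert}, the reduced class of the $k$-th piece is the class \eqref{Qred}. In the moving part, the terms $\CV\Ft^{-i}$ and $\CV^\vee\Ft^i$ for $0<i<k$ have the same Euler class up to the sign $(-1)^{\rk\CV}=(-1)^{m/k}$. Hence
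\begin{equation}\label{normal}
\frac1{e(N^{\vir})}=(-1)^{m-m/k}\,e(\CV^\vee\otimes\Ft^k)\,.
\end{equation}

For homogeneous $\sP$ and $\lambda$ with $\deg\sP+\deg\lambda=2n$, define $\sv_{\beta,m}(\sP,\lambda)\in\BQ$ by
\begin{equation}\label{vdef}
\frac{\sv_{\beta,m}(\sP,\lambda)}t=\int_{[Q_{\beta,m}]^{\red}}\sP\big[\CO_Z+(1-\Ft^{-1})G\big]\cdot\lambda\cdot e(\CV^\vee\otimes\Ft)\,.
\end{equation}
The integral has degree $-1$ by \eqref{Qred}. By (H1) and Grothendieck-Riemann-Roch, its integrand is a polynomial in the descendents of $\CO_Z$ and $G$, formed in a way that commutes with isometries. Proposition \ref{prop:univ} therefore gives
\begin{equation}\label{vuniv}
\sv_{\beta/k,m}(\sP,\lambda)=\sv_{\beta_k,m}(\varphi_k\sP,\varphi_k\lambda)\,,
\end{equation}
where the left side is zero if $(\beta/k)^2<-2$.

\subsection{Localization on the cap}
The fixed locus of the cap consists of $M_\Gamma$ and the products $M_{\Gamma_1}\times_{S^{[n]}}R_{\Gamma_2}$ with $\Gamma_1+\Gamma_2=\Gamma$ and $\Gamma_2\neq0$. The rubber factor adds one normal direction, with Euler class $-t-\Psi$, where $\Psi$ is the cotangent class at the glued end. We integrate the class
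\begin{equation}\label{integrand}
\sP[\BF|_{S_0}]\cdot\ev_\infty^*\lambda\,.
\end{equation}
On $M_0\times_{S^{[n]}}R_\Gamma=R_\Gamma$, it restricts to $\ev_0^*\sP[\CO_Z]\cdot\ev_\infty^*\lambda$.

\begin{lemma}\label{lem:rubber}
For all $\Gamma\neq0$ and $i\geq0$, the class $\Psi^i\cap[R_\Gamma]^{\vir}$ pushes forward to zero in $S^{[n]}\times S^{[n]}$. Here $\Psi$ may be taken at either end.
\end{lemma}

\begin{proof}
The integral of \eqref{integrand} over the ordinary virtual class of the cap is a polynomial in $t$. Since $[M_{\Gamma_1}]^{\vir}=0$ for $\Gamma_1\neq0$, localization equates it with
\[
\int_{[R_\Gamma]^{\vir}}\frac{\ev_0^*\sP[\CO_Z]\cdot\ev_\infty^*\lambda}{-t-\Psi}\ \in\ t^{-1}\BQ[t^{-1}]\,.
\]
So both are zero, and (H1) proves the claim. The two ends are symmetric.
\end{proof}

For $\beta\neq0$, write $\langle\mu,\lambda\rangle^\sim_{\beta,m}=\int_{[R_{\beta,m}]^{\red}}\ev_0^*\mu\cdot\ev_\infty^*\lambda$.

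\begin{prop}\label{prop:rubber}
If $\mu=\sP[\CO_Z]$ and $\deg\sP+\deg\lambda=2n$, then
\[
\langle\mu,\lambda\rangle^\sim_{\beta,m}=\sum_{k|(\beta,m)}\frac{(-1)^{m-m/k}}k\,\sv_{\beta/k,m/k}(\sP,\lambda)\,.
\]
\end{prop}

\begin{proof}
The reduced class of the cap has dimension $2n+1$, so the integral of \eqref{integrand} over it is zero. We compute the contributions of the fixed loci.

If $\Gamma_1$ and $\Gamma_2$ are both nonzero, the splitting rule gives either $[M_{\Gamma_1}]^{\vir}\times[R_{\Gamma_2}]^{\red}$ or $[M_{\Gamma_1}]^{\red}\times[R_{\Gamma_2}]^{\vir}$. The first class is zero, and the second contributes zero by Lemma \ref{lem:rubber}.

The locus $R_\Gamma$ has reduced dimension $2n$, so it contributes $-\langle\mu,\lambda\rangle^\sim_{\beta,m}/t$.

By Lemma \ref{lem:two} and \eqref{normal}, the $k$-th piece of $M_\Gamma$ contributes $(-1)^{m-m/k}$ times the integral \eqref{vdef} for $(\beta/k,m/k)$, with $t$ replaced by $kt$.
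\end{proof}

\subsection{Proof of Theorem \ref{thm:pt}}
We localize on the tube, lifting $\omega$ to the equivariant class of $0\in\p^1$. A fixed pair is the pullback of some $I_z$ on $X$, with rubber attached over $0$, over $\infty$, or over both. If the rubber over $0$ has curve class $\beta_0$ on $S$, then $\ch_2(\omega D)$ restricts to
\[
t\,(D\cdot\beta_0)+\ch_2(D)[\CO_z]\,.
\]
Loci with rubber at both ends contribute zero, by the splitting rule and Lemma \ref{lem:rubber}. On the other two loci, $\mu$ and $\lambda$ already fill the reduced dimension $2n$. So the locus with rubber over $\infty$ contributes zero, and the locus with rubber over $0$, whose normal class is $t-\Psi$, contributes $(D\cdot\beta)\langle\mu,\lambda\rangle^\sim_{\beta,m}$.

By (H1), we may write $\mu=\sP[\CO_Z]$. Proposition \ref{prop:rubber} then yields
\begin{equation}\label{Zv}
Z^{\PT}_\beta(\mu,\lambda\,|\,\omega D)=\sum_{k|\beta}\big(D\cdot\tfrac\beta k\big)\sum_m(-p^k)^m\,\sv_{\beta/k,m}(\sP,\lambda)\,.
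\end{equation}
For a primitive class, \eqref{Zv} has a single term. Apply this to $\beta_k$, and use \eqref{vuniv} and $\varphi_kD\cdot\beta_k=D\cdot\beta/k$. We find that the $k$-th term of \eqref{Zv} is $Z^{\PT}_{\beta_k}(\varphi_k\mu,\varphi_k\lambda\,|\,\omega\varphi_kD)(p^k)$. \qed

\section{Cycle-valued multiple cover formulas}\label{sec:cycle}

\subsection{The defect}
In this section, cohomology has real coefficients, and we suppress the signs from odd classes. For $2g-2+\ell>0$ and $\gamma=(\gamma_1,\dots,\gamma_\ell)$, the class
\[
\CC_{g,\beta}(\gamma)=\epsilon_*\Big(\prod_i\ev_i^*\gamma_i\cap[\Mbar_{g,\ell}(S,\beta)]^{\red}\Big)\in H^*(\Mbar_{g,\ell})
\]
has degree $d=2g-3+\sum_i\deg\gamma_i$. Define the \emph{defect}
\[
\Delta_g(\gamma)=\CC_{g,\beta}(\gamma)-\sum_{k|\beta}k^d\,\CC_{g,\beta_k}(\varphi_k\gamma)\,.
\]
Let $\CN_{g,\ell}\subset H^*(\Mbar_{g,\ell})$ be the subspace of classes $\Theta$ such that $\int\Delta_g(\gamma)\,\Theta=0$ for all $\gamma$. Thus $\CN_{g,\ell}$ consists of the $\Theta$ for which \eqref{mcf} holds whenever all $c_i=0$.

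The ordinary Gromov-Witten classes of constant maps are
\begin{equation}\label{const}
\CC_{g,0}(\gamma)=\int_Sc_2(S)^g\prod_i\gamma_i\ \in H^0(\Mbar_{g,\ell})\,.
\end{equation}
They have degree $0$ and are invariant under isometries.

\begin{lemma}\label{lem:closed}
The system $\CN$ is closed under pushforward along forgetful and gluing maps.
\end{lemma}

\begin{proof}
Let $\rho$ forget a marking, and let $\iota$ and $\xi$ be the nonseparating and separating gluing maps. Let $\sum\delta\otimes\delta^\vee$ be the class of the diagonal of $S$. The splitting rule gives
\begin{gather*}
\rho^*\CC_{g,\beta}(\gamma)=\CC_{g,\beta}(\gamma,1)\,,\qquad\iota^*\CC_{g,\beta}(\gamma)=\sum\CC_{g-1,\beta}(\gamma,\delta,\delta^\vee)\,,\\
\xi^*\CC_{g,\beta}(\gamma)=\sum\Big(\CC_{g',\beta}(\gamma',\delta)\boxtimes\CC_{g'',0}(\delta^\vee,\gamma'')+\CC_{g',0}(\gamma',\delta)\boxtimes\CC_{g'',\beta}(\delta^\vee,\gamma'')\Big)\,.
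\end{gather*}
Pullbacks preserve the degree $d$, the classes \eqref{const} have degree $0$, and $\varphi_k$ preserves both \eqref{const} and the diagonal. So the same identities hold with $\Delta$ in place of $\CC_{\cdot,\beta}$. The projection formula finishes the proof.
\end{proof}

\subsection{Double ramification cycles}
For $\ba\in\BZ^\ell$ with $\sum a_i=0$, let $\DR_g(\ba)\in H^{2g}(\Mbar_{g,\ell})$ be the double ramification cycle. It has the following standard properties.
\begin{enumerate}
\item[(D1)] $\DR_g(\ba)$ is a polynomial in $\ba$. This is due to Pixton and Zagier; see \cite{Spe} for a proof.
\item[(D2)] If $a_i\neq0$, then $\psi_i\,\DR_g(\ba)$ is a linear combination of pushforwards of classes $\DR_{g'}(\ba')\boxtimes\DR_{g''}(\ba'')$ under maps which glue two stable curves at one or more pairs of points. Each of the two curves carries at least one of the original markings \cite[Theorem 4]{BSSZ}.
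\item[(D3)] $\DR_g(\ba,0)=\rho^*\DR_g(\ba)$, and the pullback of $\DR_g(\ba)$ under a separating gluing map is an exterior product of two double ramification cycles; see \cite{BSSZ} and \cite[Section 4.1]{BGR}.
\item[(D4)] For $\ell\geq1$, forgetting the last $g$ markings takes $\DR_g(a_1,\dots,a_\ell,1,\dots,1)$ to $g!\,[\Mbar_{g,\ell}]$; see \cite{BSSZ}. The factor $g!$ is the degree of the Abel-Jacobi map from the $g$-th power of a curve.
\end{enumerate}

\begin{prop}\label{prop:generate}
If $\CN$ contains all double ramification cycles with at least two markings, then it contains all tautological classes.
\end{prop}

\begin{proof}
Let $\ell\geq2$, and let $\psi^c$ be a monomial in the cotangent classes of $\Mbar_{g,\ell}$. We first claim that
\begin{equation}\label{psiDR}
\psi^c\,\DR_g(\ba)\in\CN_{g,\ell}\,.
\end{equation}
We argue by induction on the degree of $\psi^c$. By (D1), we may assume that all $a_i$ are nonzero. Remove one factor $\psi_i$ using (D2). The remaining factors pull back to cotangent classes on the two curves. Each curve has at least two special points, so induction and Lemma \ref{lem:closed} prove \eqref{psiDR}.

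Now let $\rho:\Mbar_{g,\ell+g}\to\Mbar_{g,\ell}$ forget the last $g$ markings, and let $\ba=(-g,0,\dots,0,1,\dots,1)$, with $g$ entries equal to $1$. By (D4),
\[
g!\,\psi^c=\rho_*\big(\rho^*\psi^c\cdot\DR_g(\ba)\big)\,.
\]
The difference $\psi_i-\rho^*\psi_i$ is the sum of the divisors where the marking $i$ and some forgotten markings form a rational tail. Hence $\rho^*\psi^c$ is a linear combination of $\psi$-monomials pushed forward from strata with rational tails. The dual graph of such a stratum is a tree in which every vertex has valence at least two. By (D3), $\rho^*\psi^c\cdot\DR_g(\ba)$ is obtained by gluing classes of the form \eqref{psiDR}. So $\psi^c\in\CN_{g,\ell}$, by Lemma \ref{lem:closed}.

Forgetful pushforwards of such $\psi$-monomials span the polynomials in the $\psi$ and $\kappa$ classes on every $\Mbar_{g,\ell}$. Gluing pushforwards of these span the tautological ring \cite[Appendix A]{GP2}.
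\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{GW/PT correspondence}\label{sec:gwpt}
Let $\mu,\lambda$ be weighted partitions of $n\geq1$, with $\ell$ parts in total. Let $\langle\mu,\lambda\,|\prod_i\tau_0(\xi_i)\rangle^\bullet_{g,\beta}$ be the reduced relative Gromov-Witten invariant of $(X,S_0\cup S_\infty)$ in class $(\beta,n)$. The domains may be disconnected, but no connected component may be contracted to a point. Put
\[
Z^{\GW}_\beta(\mu,\lambda\,|\,\xi_1,\dots,\xi_s)=(-1)^{\ell-n}\sum_g(-1)^{g-1}u^{2g-2+\ell}\Big\langle\mu,\lambda\,\Big|\prod_i\tau_0(\xi_i)\Big\rangle^\bullet_{g,\beta}\,.
\]
The hypothesis of Theorem \ref{main}, in the normalization of \cite{ObM,OP}, is the following statement: \emph{each series $Z^{\PT}_\beta(\mu,\lambda\,|\,\xi_1,\dots,\xi_s)$ is the expansion of a rational function of $p$, which equals $Z^{\GW}_\beta(\mu,\lambda\,|\,\xi_1,\dots,\xi_s)$ after substituting $p=e^u$.} Both sides are deformation invariant, so we may apply it on the surface of Section \ref{sec:models}. Fix $D\in H^2(S)$ with $D\cdot\beta\neq0$.

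\subsection{MCF: from PT to double ramification cycles}

\vspace{4pt}
\noindent{\bf Step A.} \emph{All double ramification cycles with $\ell\geq2$ markings lie in $\CN$.}

\begin{proof}
We must show that
\begin{equation}\label{goal}
\int\Delta_g(\gamma)\,\DR_g(\ba)=0\,.
\end{equation}
For degree reasons, we may assume $\sum_i\deg\gamma_i=\ell$. The divisor equation gives $\rho_*\Delta_g(\gamma,D)=(D\cdot\beta)\Delta_g(\gamma)$: the exponent $d$ rises by one, while $\varphi_kD\cdot\beta_k=(D\cdot\beta)/k$. By (D3), we may thus add a marking and assume $\ell\geq3$. By (D1), we may also assume that no proper nonempty subset of the $a_i$ has sum zero.

Let $\mu$ and $\lambda$ be the partitions formed by the positive and the negative entries of $\ba$, with weights $\gamma_i$. Then $\deg\mu+\deg\lambda=2n$. Consider the invariant $\langle\mu,\lambda\,|\,\tau_0(\omega D)\rangle^\bullet_{g,\beta}$. By the choice of $\ba$, one connected component of the domain carries all $\ell$ relative markings. Any further component has degree zero over $\p^1$, and hence a nonzero class on $S$. By the splitting rule, the first component can then contribute only if it is contracted in $S$. In that case the integrand contains $\prod_i\gamma_i\in H^{2\ell}(S)=0$. So only connected domains contribute.

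The relative class of $(\p^1,0\cup\infty)$, with an interior marking mapped to a fixed point, pushes forward to $\DR_g(\ba,0)$. This is the rigidification lemma of \cite{MP}. The product formula \cite{Beh,LQ}, in which the reduction concerns only the factor $S$, therefore gives
\[
\langle\mu,\lambda\,|\,\tau_0(\omega D)\rangle^\bullet_{g,\beta}=\int\CC_{g,\beta}(\gamma,D)\,\DR_g(\ba,0)=(D\cdot\beta)\int\CC_{g,\beta}(\gamma)\,\DR_g(\ba)\,.
\]
The same holds for each $\beta_k$.

Now apply the correspondence to Theorem \ref{thm:pt}. The substitution $p\mapsto p^k$ becomes $u\mapsto ku$, so the coefficients of $u^{2g-2+\ell}$ satisfy
\[
(D\cdot\beta)\int\CC_{g,\beta}(\gamma)\,\DR_g(\ba)=\sum_{k|\beta}k^{2g-2+\ell}\,\frac{D\cdot\beta}k\int\CC_{g,\beta_k}(\varphi_k\gamma)\,\DR_g(\ba)\,.
\]
Since $d=2g-3+\ell$, this is \eqref{goal}.
\end{proof}

By Proposition \ref{prop:generate}, formula \eqref{mcf} now holds for all tautological $\Theta$ when $2g-2+\ell>0$ and all $c_i=0$.

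\subsection{MCF: from tautological classes to descendents}

\vspace{4pt}
\noindent{\bf Step B.} \emph{Formula \eqref{mcf} holds in general.}

\begin{proof}
Write $\sE_g(\prod_i\tau_{c_i}(\gamma_i)\,\Theta)$ for the difference of the two sides of \eqref{mcf}. It satisfies the divisor equation, by the exponent count in Step A. It also satisfies the string and dilaton equations, which leave the exponent unchanged.

We first show that $\sE_0(\tau_c(\gamma)\tau_0(\delta))=0$. An abelian surface contains no rational curves. On a $K3$ surface, we may assume $c+\deg\gamma+\deg\delta=2$. The three equations then reduce the bracket to a multiple of $\sE_0(\varnothing)$, and
\[
(D\cdot\beta)^3\,\sE_0(\varnothing)=\sE_0(\tau_0(D)^3)=0\,.
\]

Next, let $2g-2+\ell>0$. The class $\psi_1-\epsilon^*\psi_1$ is the virtual divisor where the first marking lies on a rational tail with no other markings \cite{KM}. By the splitting rule, the tail must carry the whole class $\beta$. With $\Xi=\prod_{i>1}\tau_{c_i}(\gamma_i)$, we obtain
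\[
\langle\tau_{c+1}(\gamma_1)\,\Xi\,\Theta\rangle_{g,\beta}=\langle\tau_c(\gamma_1)\,\Xi\,(\psi_1\Theta)\rangle_{g,\beta}+\sum\langle\tau_c(\gamma_1)\tau_0(\delta)\rangle_{0,\beta}\,\langle\tau_0(\delta^\vee)\,\Xi\,\Theta\rangle_{g,0}\,.
\]
By \eqref{const}, the last factor is invariant under isometries, and it vanishes unless $\deg\delta=2g+\sum_{i>1}\deg\gamma_i$. In that case, the genus $0$ factor has the same exponent in \eqref{mcf} as the left side. Its $\sE_0$ vanishes, so
\[
\sE_g(\tau_{c+1}(\gamma_1)\,\Xi\,\Theta)=\sE_g(\tau_c(\gamma_1)\,\Xi\,(\psi_1\Theta))\,.
\]
Repeating this at every marking reduces us to the case where all $c_i=0$.

Finally, the divisor equation and induction on $\sum c_i$ show that the vanishing of $\sE_g$ for $\ell+1$ markings implies its vanishing for $\ell$ markings. This covers the unstable range.
\end{proof}

Steps A and B, together with the reduction in Section \ref{sec:models}, prove Theorem \ref{main}. \qed

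\end{document}
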